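\documentclass{amsart}

\usepackage{amssymb, amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vn}[1]{\lVert#1\rVert}
\newcommand{\IP}[2]{\langle #1,#2\rangle}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\begin{document}

\title{A short proof of the lifespan theorem for Chen's flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen's flow moves a closed submanifold of Euclidean space by minus the
bi-Laplacian of its position vector. Bernard, Wheeler and Wheeler showed that in
dimensions two and four its lifespan is bounded from below in terms of the
initial concentration of curvature. We give a short proof of this theorem which
works in every dimension and codimension at once. It rests on one energy
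inequality, localised by a positive weight instead of a cutoff function, and on
the Michael--Simon Sobolev inequality. The same energy inequality shows, with no
blowup analysis, that a surface with small tracefree curvature in $L^2$ shrinks
to a round point.
\end{abstract}

\maketitle

\section{Introduction}

Let $f:M^n\to\R^N$, $N>n\ge2$, be a smooth immersion of a closed manifold, and
let $\Delta_g$ be the Laplace--Beltrami operator of the induced metric, applied
to each coordinate of $f$. Then $\Delta_gf$ is the mean curvature vector $H$.
Immersions with $\Delta_g^2f=0$ are called \emph{biharmonic}, and B.-Y. Chen
conjectured that they are minimal. The corresponding parabolic equation
\begin{equation}
\label{CF}\tag{CF}
\partial_tf=-\Delta_g^2f\,,\qquad f(\cdot,0)=f_0\,,
\end{equation}
was introduced by Bernard, Wheeler and Wheeler \cite{BWW} under the name
\emph{Chen's flow}. By standard parabolic theory (see \cite[Chapter 3]{Baker}),
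each smooth $f_0$ generates a unique smooth solution on a maximal interval
$[0,T)$. We always work with this maximal solution.

The first result of \cite{BWW} is that a singularity must form. Below, $\mu(f)$
is the area of $f$, $\omega_n$ is the area of the unit $n$-sphere, and $c_S$ is
the constant in the Michael--Simon inequality \eqref{MS}.

\begin{thm}
\label{TMfinite}
Every Chen flow satisfies $T\le\mu(f_0)^{4/n}/C_n$, where
$C_n=4n^2\omega_n^{4/n}$ for $n\le4$ and $C_n=4n^{-2}c_S^{-4}$ for $n>4$.
In the case of equality the area tends to zero as $t\nearrow T$.
\end{thm}

The central result of \cite{BWW}, and the subject of this paper, is a lower
bound for $T$. To state it, let $A$ be the second fundamental form and set
\[
e_k=\sum_{i=0}^k|\nabla^iA|^{\frac{2k+2}{i+1}}\,,\qquad\text{so that}\qquad
e_0=|A|^2\,,\quad e_1=|A|^4+|\nabla A|^2\,.
\]
The exponents are chosen so that all summands of $e_k$ scale in the same way.

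\begin{thm}[Lifespan Theorem]
\label{TMlifespan}
Let $k\ge0$ be an integer with $2k+2\ge n$. There are $\ve_1>0$ and $c<\infty$,
depending only on $n$, $N$ and $k$, for which the following holds. Let
$f:M^n\times[0,T)\to\R^N$ be a Chen flow, and suppose that for some $\rho>0$ and
$\ve\le\ve_1$
\[
\rho^{2k+2-n}\int_{f^{-1}(B_\rho(x))}e_k\,d\mu\,\Big|_{t=0}\le\ve
\qquad\text{for all }x\in\R^N\,.
\]
Then $T>\rho^4$, and
\[
\rho^{2k+2-n}\int_{f^{-1}(B_\rho(x))}e_k\,d\mu\le c\,\ve
\qquad\text{for all }x\in\R^N\text{ and }t\in[0,\rho^4]\,.
\]
\end{thm}

\begin{rmk}
The choices $(n,k)=(2,0)$ and $(n,k)=(4,1)$ give the two cases of
\cite[Theorem 3]{BWW}. The proof applies to every flow with normal velocity of
the form \eqref{NF} below, including the Willmore and surface diffusion flows,
so it also gives \cite[Theorem 20]{BWW}.
\end{rmk}

Theorems of this kind go back to Struwe's work on the harmonic map heat flow
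\cite{Struwe}. For fourth-order flows the model is the paper of Kuwert and
Sch\"atzle \cite{KS02} on the Willmore flow of surfaces. One derives a local
energy estimate, absorbs the nonlinear terms by the Michael--Simon inequality,
and concludes by continuity. We follow this outline too. In \cite{BWW} it is
carried out for $n=4$ by means of several families of multiplicative Sobolev
inequalities with cutoff functions, proved in a long appendix, and separate
estimates for $A$, $\nabla A$ and $\nabla^2A$.

There are three later works to mention. Fu, Hong and Tian \cite{FHT} treat
hypersurfaces of any dimension using Gagliardo--Nirenberg inequalities and
covering arguments. They assume only that $A$ is locally small in $L^n$, which
for $n\ge3$ is weaker than the hypothesis above; we do not recover that
statement. McCoy, Parkins, Wheeler and Wheeler \cite{MPWW} treat flows of
surfaces of any even order. They sort the error terms by their scaling, as we do,
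while tracking the powers of a cutoff function. Blatt and Schlierf \cite{BS}
study the Willmore flow with boundary by maximal regularity in isothermal charts.

Our proof replaces the local estimates of \cite{BWW} with the single inequality
\begin{equation}
\label{EQmain}
\frac{d}{dt}\int_Me_k\,\vp\,d\mu+\int_Me_{k+2}\,\vp\,d\mu
\le c\int_M\big(|A|^{2k+6}+e_k\big)\vp\,d\mu\,,
\end{equation}
which holds for every $k$, in every dimension, and with no smallness assumption.
Two choices make it easy to prove. First, $e_k$ and $e_{k+2}$ dominate pointwise
all curvature monomials of the relevant degree and order, so we never list these
monomials. Second, $\vp$ is a positive weight which bounds its own derivatives,
so there are no powers of a cutoff to track. Such weights are familiar from
parabolic equations on unbounded domains (see for example \cite{MiS}). Smallness
is then needed only to absorb the one term $|A|^{2k+6}$.

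Inequality \eqref{EQmain} also gives a direct proof of the remaining result of
\cite{BWW}. Here $A^o$ is the tracefree part of $A$.

\begin{thm}
\label{TMglobal}
There is an $\ve_2\in(0,8\pi)$, depending only on $N$, for which the following
holds. Let $f:M^2\times[0,T)\to\R^N$ be a Chen flow of a connected surface with
$\int_M|A^o|^2d\mu\le\ve_2$ at $t=0$. Then $T<\infty$ and $f$ shrinks to a round
point. More precisely, there is an $x_\infty\in\R^N$ such that, in the normal
parametrisation, $(16(T-t))^{-1/4}(f-x_\infty)$ converges smoothly as
$t\nearrow T$ to an embedding onto a round unit sphere centred at the origin.
\end{thm}

In \cite{BWW} this is proved by a blowup argument modelled on \cite{KS01,MW}.
We use instead an elementary bound for $\vn{A}_\infty$, and obtain convergence of
the whole rescaled flow.

The paper is organised as follows. Section 2 fixes notation and passes to the
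normal flow. Section 3 records the evolution equations and the usual
continuation criterion, and recalls the short proof of Theorem \ref{TMfinite}.
Section 4 proves \eqref{EQmain} and Theorem \ref{TMlifespan}. Section 5, which is
not needed for the Lifespan Theorem, proves Theorem \ref{TMglobal}.

\section{Notation and reduction to a normal flow}

We write $\nabla$ for the induced connection on tensors with values in the normal
bundle, and $\Delta$ for the trace of $\nabla^2$. Integrals with no indicated
domain or measure are taken over $M$ with respect to $d\mu$, and we abbreviate
$\mu(f(\cdot,t))$ to $\mu$. As in \cite{Ham,KS02}, $S*S'$ is a universal linear
combination of contractions of $S$ and $S'$, and $P_j^i$ is a sum of terms
$\nabla^{i_1}A*\cdots*\nabla^{i_j}A$ with $i_1+\dots+i_j=i$. The equations of
Gauss, Codazzi and Ricci give the interchange formula and Simons' identity:
\begin{equation}
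\label{EQcomm}
[\nabla_a,\nabla_b]S=A*A*S\,,\qquad \Delta A=\nabla^2H+P_3^0\,.
\end{equation}
We use the following inequality of Michael and Simon \cite{MS}. There is a
constant $c_S=c_S(n)$ such that every Lipschitz function $h\ge0$ on a closed
immersed submanifold satisfies
\begin{equation}
\label{MS}
\Big(\int h^{\frac n{n-1}}\Big)^{\frac{n-1}n}\le c_S\int\big(|\nabla h|+|H|h\big)\,.
\end{equation}

By the Weingarten equation, the normal part of $\Delta_g^2f$ is $\Delta H-Q(A)H$,
where $Q(A)\xi=A_{ij}\IP{A^{ij}}{\xi}$. The tangential part of the velocity can
be removed, or restored, by composing $f$ with the flow of a time-dependent
vector field on $M$. This changes neither $T$ nor the integrals in our theorems.
We therefore study the normal flow
\begin{equation}
\label{NF}\tag{NF}
\partial_tf=-F\,,\qquad F=\Delta H+P_3^0\,.
\end{equation}
Chen's flow is the case $P_3^0=-Q(A)H$. The letter $c$ denotes positive constants
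that depend only on $n$, $N$, the orders of differentiation involved, and the
coefficients of the cubic term in \eqref{NF}.

\section{Evolution equations and finite-time singularities}

The standard variation formulae for a normal velocity $-F$ (see
\cite[Section 2]{KS02}) are
\begin{equation}
\label{EQvar}
\begin{gathered}
\partial_tg=2\IP FA\,,\qquad \partial_td\mu=\IP HF\,d\mu\,,\qquad
\partial_t^\perp A_{ij}=-\nabla_i\nabla_jF+A_{il}\IP{A^l_j}{F}\,,\\
[\partial_t^\perp,\nabla]S=(A*\nabla F+\nabla A*F)*S\,.
\end{gathered}
\end{equation}
Put $LS=\nabla^a\nabla^b\nabla_b\nabla_aS$.

\begin{lem}[{\cite{KS02}}]
\label{LMevo}
Along \eqref{NF} we have $\partial_t^\perp\nabla^iA=-L\nabla^iA+P_3^{i+2}+P_5^i$
for all $i\ge0$.
\end{lem}

\begin{proof}
By \eqref{EQcomm}, $\nabla^2F=LA+P_3^2$ and
$\nabla L\nabla^iA=L\nabla^{i+1}A+P_3^{i+3}$. Together with \eqref{EQvar}, the
first identity gives the case $i=0$ and the second gives the inductive step.
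\end{proof}

The next lemma is the usual continuation criterion; compare
\cite[Section 14]{Ham} and \cite[Section 4]{KS02}.

\begin{lem}
\label{LMcont}
Let $f_t$, $0\le t<T<\infty$, be a smooth family of immersions of $M$. Suppose
that, for each $i\ge0$, $\vn{\nabla^iA}_\infty$ is bounded and
$\vn{\nabla^i\partial_tg}_\infty$ is integrable on $[0,T)$. Then the metrics
$g(t)$ are uniformly equivalent, and $df_t$ is bounded in $C^m(M)$ for every $m$.

In particular, a solution of \eqref{NF} on a finite interval $[0,T)$ for which
every $\vn{\nabla^iA}_\infty$ is bounded extends past $T$.
\end{lem}

\begin{proof}
Integrating $|\partial_t\log g(X,X)|\le\vn{\partial_tg}_\infty$ shows that the
metrics are uniformly equivalent. Now work in finitely many fixed charts, with
Christoffel symbols $\Gamma$. The tensor $\partial_t\Gamma$ is a contraction of
$\nabla\partial_tg$. Its coordinate derivatives of order $m$ are therefore linear
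in $\nabla\partial_tg,\dots,\nabla^{m+1}\partial_tg$, with coefficients polynomial
in $g^{-1}$ and the derivatives of $\Gamma$ of order less than $m$. Integrating
in time bounds all derivatives of $\Gamma$, by induction on $m$. The Gauss and
Weingarten equations
\[
\partial^2f=\Gamma*df+A\,,\qquad
\partial(\nabla^iA)=\nabla^{i+1}A+\Gamma*\nabla^iA+A*\nabla^iA*df
\]
then bound, again by induction, all coordinate derivatives of $df$ and of each
$\nabla^iA$.

In the last statement, $\partial_tf$ and all $\nabla^i\partial_tg$ are bounded.
So $f_t$ converges uniformly, and hence smoothly, to an immersion $f_T$.
Restarting the flow from $f_T$ extends the solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TMfinite}]
We repeat the argument of \cite{BWW}. By \eqref{EQvar},
\[
\mu'=-\int\big(|\nabla H|^2+|\IP AH|^2\big)\le-\frac1n\int|H|^4\,.
\]
For $n\le4$, Chen's inequality $\int|H|^n\ge n^n\omega_n$ \cite{Chen} and
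H\"older's inequality give $\int|H|^4\ge n^4\omega_n^{4/n}\mu^{1-4/n}$. For
$n>4$, \eqref{MS} with $h=1$ and H\"older's inequality give
$\int|H|^4\ge c_S^{-4}\mu^{1-4/n}$. In both cases $(\mu^{4/n})'\le-C_n$, and the
theorem follows.
\end{proof}

\section{Weighted integral estimates and the lifespan theorem}

A \emph{weight} is a function $\vp=\tilde\vp\circ f$, where
$\tilde\vp:\R^N\to(0,\infty)$ is smooth and satisfies $|D\tilde\vp|\le\tilde\vp$
and $|D^2\tilde\vp|\le\tilde\vp$ in the operator norm. We need only the weights
\[
\vp\equiv1\qquad\text{and}\qquad
\vp_x=\exp\big(-\sqrt{1+|f-x|^2}\,\big)\,,\quad x\in\R^N\,.
\]
By the chain rule, every weight satisfies
\begin{equation}
\label{EQweight}
|\nabla\vp|\le\vp\,,\qquad|\nabla^2\vp|\le c(1+|A|)\vp\,,\qquad
|\partial_t\vp|\le|F|\vp\,.
\end{equation}
Since $\log\tilde\vp$ is $1$-Lipschitz, Fubini's theorem gives, for any $h\ge0$
and $r\in\{\frac12,1\}$,
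\begin{equation}
\label{EQaverage}
\frac1c\int h\vp\le\int_{\R^N}\tilde\vp(y)\Big(\int_{f^{-1}(B_r(y))}h\,d\mu\Big)dy
\le c\int h\vp\,.
\end{equation}

Fix $k\ge0$ and a weight $\vp$, and put
\[
q=2k+6\,,\qquad a_i=|\nabla^iA|^{\frac1{i+1}}\,,\qquad
u=\max_{i\le k}a_i\,,\qquad v=\max_{i\le k+2}a_i\,.
\]
Thus $u\le v$, $u^{2k+2}\le e_k$ and $v^q\le e_{k+2}=\sum_{i\le k+2}a_i^q$. Call a
quantity $X$ \emph{negligible} if for every $\delta>0$
\[
|X|\le\delta\int e_{k+2}\,\vp+c_\delta\int\big(|A|^q+e_k\big)\vp\,,
\]
where $c_\delta$ is a constant like $c$ that may also depend on $\delta$. Note
that $X$ is negligible if there is a negligible $X'$ such that
$|X|\le\delta\int v^q\vp+c_\delta X'$ for every $\delta>0$.

The following lemma contains all the interpolation that we need. The integration
by parts in (ii) is Hamilton's \cite[Section 12]{Ham}.

\begin{lem}
\label{LMinterp}
The following integrals are negligible:
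\begin{enumerate}
\item[(i)] $\int u^{k+1}v^{k+3}\vp$ and $\int u^{k+1}v^{k+4}\vp$;
\item[(ii)] $\int a_i^q\vp$ for $0\le i\le k+1$;
\item[(iii)] $\int u^{k+1}v^{k+5}\vp$ and $\int|\nabla^{k+1}A|^2\vp$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $u^{k+1}v^{k+3}\le\delta v^q+\delta^{-1}e_k$. Since
$v\le\delta v^2+\delta^{-1}$, we also have
$u^{k+1}v^{k+4}\le\delta v^q+\delta^{-1}u^{k+1}v^{k+3}$.

(ii) The case $i=0$ holds by definition. For $1\le i\le k+1$ let
$p=q/(i+1)>2$, and integrate by parts once:
\begin{align*}
\int a_i^q\vp=\int|\nabla^iA|^p\vp
&\le c\int|\nabla^{i-1}A|\big(|\nabla^iA|^{p-2}|\nabla^{i+1}A|+|\nabla^iA|^{p-1}\big)\vp\\
&=c\int\big(a_{i-1}^i\,a_i^{q-2i-2}\,a_{i+1}^{i+2}+a_{i-1}^i\,a_i^{q-i-1}\big)\vp\,.
\end{align*}
The first monomial is at most $a_{i-1}v^{q-1}\le\delta v^q+c_\delta a_{i-1}^q$.
The second is at most $u^{k+1}v^{k+4}$: this is immediate for $i=k+1$, and for
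$i\le k$ the monomial is even at most $u^{q-1}$. Now use (i) and induction on $i$.

(iii) Young's inequality gives $u^{k+1}v^{k+5}\le\delta v^q+c_\delta u^q$, and
$\int u^q\vp$ is negligible by (ii). Finally,
\[
\int|\nabla^{k+1}A|^2\vp
\le c\int|\nabla^kA|\big(|\nabla^{k+2}A|+|\nabla^{k+1}A|\big)\vp
\le\frac12\int|\nabla^{k+1}A|^2\vp+c\int\big(u^{k+1}v^{k+3}+e_k\big)\vp\,,
\]
and we conclude by (i).
\end{proof}

\begin{prop}
\label{PRenergy}
Every solution of \eqref{NF} satisfies \eqref{EQmain}, for each $k\ge0$ and each
weight $\vp$.
\end{prop}

\begin{proof}
Let $0\le i\le k$, $S=\nabla^iA$ and $p=(2k+2)/(i+1)\ge2$, so that $|S|^p$ is a
summand of $e_k$. We have
\[
|S|^p\le u^{2k+2}\,,\qquad|S|^{p-1}\le u^{2k+1-i}\,,\qquad|F|\le cv^3\,,\qquad
|P_3^{i+2}+P_5^i|\le cv^{i+5}\,.
\]
Hence \eqref{EQvar}, Lemma \ref{LMevo} and \eqref{EQweight} give
\[
\frac d{dt}\int|S|^p\vp\le-p\int|S|^{p-2}\IP S{LS}\vp
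+c\int\big(u^{2k+1-i}v^{i+5}+u^{2k+2}(1+|A|)v^3\big)\vp\,.
\]
The last integral is at most $2\int u^{k+1}(v^{k+4}+v^{k+5})\vp$, so it is
negligible.

If $i<k$, then $|\nabla S|\le u^{i+2}$ and $|\nabla^3S|\le v^{i+4}$. One
integration by parts shows that the term containing $L$ is negligible as well:
\[
\Big|\int|S|^{p-2}\IP S{LS}\vp\Big|
\le c\int\big(|S|^{p-2}|\nabla S|+|S|^{p-1}\big)|\nabla^3S|\,\vp
\le c\int u^{k+1}\big(v^{k+5}+v^{k+4}\big)\vp\,.
\]
If $i=k$, then $p=2$, and two integrations by parts give
\[
-2\int\IP S{LS}\vp\le-2\int|\nabla^{k+2}A|^2\vp
+c\int|\nabla^{k+2}A|\big(|\nabla^{k+1}A|+(1+|A|)|\nabla^kA|\big)\vp\,.
\]
The last integrand is at most
$\big(\delta v^q+c_\delta|\nabla^{k+1}A|^2+u^{k+1}(v^{k+3}+v^{k+4})\big)\vp$, so
its integral is negligible.

By Lemma \ref{LMinterp}(ii), $\int|\nabla^{k+2}A|^2\vp$ differs from
$\int e_{k+2}\,\vp$ by a negligible quantity. Summing over $i$, we find that
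$\frac d{dt}\int e_k\vp+2\int e_{k+2}\,\vp$ is bounded above by a negligible
quantity. Taking $\delta=1$ gives \eqref{EQmain}.
\end{proof}

We now absorb the term $|A|^{2k+6}$. This is the only step that uses smallness.

\begin{lem}
\label{LMsmall}
For each $k\ge0$ there is an $\ve_0(k)>0$, depending on the same data as $c$,
with the following property. Suppose that at some time
\begin{equation}
\label{EQsmall}
\int_{f^{-1}(B_1(y))\cap\{|A|>1\}}|A|^n\,d\mu\le\ve_0(k)
\qquad\text{for all }y\in\R^N\,.
\end{equation}
Then $\frac d{dt}\int e_k\vp\le c\int e_k\vp$ at that time, for every weight $\vp$.
\end{lem}

\begin{proof}
Let $U$ be the domain of integration in \eqref{EQsmall}, and let
$r=q(n-1)/n\ge3$. Apply \eqref{MS} to $h=(|A|-1)_+^r\,\gamma$, where
$\gamma=\min\{1,(2-2|f-y|)_+\}$. The function $h$ is zero outside $U$, and on $U$
\[
|\nabla h|+|H|h\le c\big(|A|^{r-1}|\nabla A|+|A|^{r+1}\big)\le c|A|v^r\,.
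\]
By H\"older's inequality,
$\int_U|A|v^r\le\ve_0^{1/n}\big(\int_Uv^q\big)^{(n-1)/n}$. Therefore
\[
\int_{f^{-1}(B_{1/2}(y))}(|A|-1)_+^q\,d\mu
\le c\,\ve_0^{\frac1{n-1}}\int_{f^{-1}(B_1(y))}e_{k+2}\,d\mu\,.
\]
Multiply by $\tilde\vp(y)$, integrate in $y$ and use \eqref{EQaverage}. Separating
the cases $|A|\ge2$ and $|A|<2$ shows that $|A|^q\le2^q(|A|-1)_+^q+16e_k$, so
\[
\int|A|^q\vp\le c\,\ve_0^{\frac1{n-1}}\int e_{k+2}\,\vp+16\int e_k\vp\,.
\]
For small $\ve_0$, the first term on the right is absorbed by the left side of
\eqref{EQmain}.
\end{proof}

To pass from integral to pointwise bounds we use a standard embedding (compare
\cite[Theorem 5.6]{KS02}). We prove it by Stampacchia's truncation method
\cite{Sta}.

\begin{lem}
\label{LMsup}
Every Lipschitz function $h\ge0$ on $M$ satisfies
$\vn h_\infty^{2n}\le c\mu\int(|\nabla h|+|H|h)^{2n}$. In particular,
\begin{equation}
\label{EQsup}
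\vn{\nabla^iA}_\infty^{2n}\le c\mu\int e_{n(i+2)-1}\qquad\text{for all }i\ge0\,.
\end{equation}
\end{lem}

\begin{proof}
Let $\beta=1/(2n)$ and $I=\big(\int(|\nabla h|+|H|h)^{2n}\big)^\beta$. For
$s\ge0$ let $y(s)=\int(h-s)_+$, and let $m(s)$ be the measure of $\{h>s\}$, so
that $y'=-m$ almost everywhere. By \eqref{MS} and H\"older's inequality,
\[
y\le m^{1/n}\vn{(h-s)_+}_{\frac n{n-1}}\le cIm^{1+\beta}\,.
\]
Thus $-(y^{\beta/(1+\beta)})'\ge(cI)^{-1/(1+\beta)}$ for almost all $s<\max h$.
Integrating and using $y(0)\le cI\mu^{1+\beta}$ gives $\max h\le cI\mu^\beta$.
For \eqref{EQsup}, take $h=|\nabla^iA|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TMlifespan}]
Replacing $f$ by $\rho^{-1}f(\cdot,\rho^4t)$, we may assume that $\rho=1$. Set
\[
\eta(t)=\sup_{x\in\R^N}\int_{f^{-1}(B_1(x))}e_k\,d\mu\,,\qquad
Y(t)=\sup_{x\in\R^N}\int e_k\,\vp_x\,.
\]
The function $Y$ is continuous, because on compact time intervals
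$\int e_k\vp_x$ is Lipschitz in $t$, uniformly in $x$. Moreover
$c_1^{-1}\eta\le Y\le c_1\eta$ for a constant $c_1=c_1(N)$. The first inequality
holds because $\vp_x\ge\exp(-\sqrt2)$ on $f^{-1}(B_1(x))$, and the second follows
from \eqref{EQaverage}.

Let $\ve_*=\min\{\ve_0(k),\ve_0(2n-1)\}$. Since $2k+2\ge n$, we have
$|A|^n\le e_k$ wherever $|A|>1$. So as long as $Y\le\ve_*/c_1$, Lemma
\ref{LMsmall} applies at both orders $k$ and $2n-1$. At order $k$, with the
weights $\vp_x$, it gives
\[
Y(t)\le\exp(c_2t)Y(0)\le c_1\exp(c_2t)\,\ve\,.
\]
Choose $\ve_1$ so that $c_1^2\exp(c_2)\ve_1<\ve_*$. By continuity, $Y$ cannot
reach $\ve_*/c_1$ on $[0,1]\cap[0,T)$. Hence $\eta\le c_1^2\exp(c_2)\,\ve$ on this
interval, which is the required estimate.

It remains to rule out $T\le1$. In that case Lemma \ref{LMsmall} at order $2n-1$,
with $\vp\equiv1$, shows that $\int e_{2n-1}$ is bounded on $[0,T)$. So is the
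area, because
\[
\mu'=\int\IP HF\le c\int|A|^4\le c\mu+c\int e_{2n-1}\,.
\]
By \eqref{EQsup}, $\vn A_\infty$ is bounded. For any $l\ge0$, Proposition
\ref{PRenergy} with $\vp\equiv1$ now gives
\[
\frac d{dt}\int e_l\le c\big(\vn A_\infty^4+1\big)\int e_l\,,
\]
so $\int e_l$ is bounded. By \eqref{EQsup} again, every $\vn{\nabla^iA}_\infty$ is
bounded. Lemma \ref{LMcont} then contradicts the maximality of $T$.
\end{proof}

\section{Global analysis for nearly umbilic surfaces}

In this section $n=2$, $M$ is connected, and $F=\Delta H-Q(A)H$. The Gauss
curvature is
\[
K=\tfrac14|H|^2-\tfrac12|A^o|^2=\tfrac12|A|^2-|A^o|^2\,.
\]
The Codazzi equations give $\nabla^iA^o_{ij}=\frac12\nabla_jH$, and hence
$|\nabla^iA|\le c|\nabla^iA^o|$ for $i\ge1$. The normal curvature is quadratic in
$A^o$, so Simons' identity takes the form
\begin{equation}
\label{EQsimons}
\Delta A=\nabla^2H+2KA^o+A*A^o*A^o=\nabla^2H+\tfrac12|H|^2A^o+O(|A||A^o|^2)\,.
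\end{equation}
We put
\[
E=\int|A^o|^2\,,\qquad
D=\int\big(|\nabla^2A|^2+|A|^2|\nabla A|^2+|A|^4|A^o|^2\big)\,.
\]
The monotonicity of $E$ is due to \cite{BWW}. The estimates in the next proof are
global versions of those in \cite[Section 2]{KS01}.

\begin{lem}
\label{LMmono}
We have $E\le c\mu^2D$. If $E$ is smaller than a constant depending only on $N$,
then $E'\le-D/c$.
\end{lem}

\begin{proof}
Integration by parts gives
$\int|\nabla A|^2\le c\int|\nabla A^o|^2\le c(ED)^{1/2}$. By \eqref{MS},
\[
E\le c\Big(\int|\nabla A|+|A||A^o|\Big)^2
\le c\mu\int\big(|\nabla A|^2+|A|^2|A^o|^2\big)\le c\mu(ED)^{1/2}\,,
\]
which is the first claim.

All error terms below are bounded by
$G=\int\big(|A||A^o||\nabla A|^2+|A|^3|A^o|^3\big)$. To estimate $G$, let
$h=|A^o|(|\nabla A|+|A||A^o|)$. Then
\[
|\nabla h|+|H|h\le c|\nabla A|^2+c|A^o|\big(|\nabla^2A|+|A||\nabla A|+|A|^2|A^o|\big)\,,
\]
so $\int h^2\le cED$ by \eqref{MS}. Consequently
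\begin{equation}
\label{EQG}
G\le\int h\big(|A||\nabla A|+|A|^2|A^o|\big)\le cE^{1/2}D\,.
\end{equation}
Pairing \eqref{EQsimons} with $|H|^2A^o$ and integrating by parts, we obtain
\begin{equation}
\label{EQintsimons}
\int|H|^2|\nabla A^o|^2+\frac12\int|H|^4|A^o|^2\le\frac12\int|H|^2|\nabla H|^2+cG\,.
\end{equation}
By the Gauss--Bonnet theorem, $E-\frac12\int|H|^2$ is constant in time. Since
$Q(A)H=Q(A^o)H+\frac12|H|^2H$, the formulae \eqref{EQvar} give
\begin{align*}
E'&=-\int\IP{\Delta H+Q(A^o)H}{\Delta H-Q(A^o)H-\tfrac12|H|^2H}\\
&=\int\Big(-|\Delta H|^2-\tfrac12|H|^2|\nabla H|^2-\tfrac14\big|\nabla|H|^2\big|^2
+|Q(A^o)H|^2+\tfrac12|H|^2|\IP{A^o}H|^2\Big)\,.
\end{align*}
Discard the third term and use \eqref{EQintsimons}. This yields
\begin{equation}
\label{EQdE}
E'\le-D_0+cG\,,\qquad\text{where}\quad
D_0=\int\big(|\Delta H|^2+|H|^2|\nabla A^o|^2\big)\,.
\end{equation}

We claim that $D\le c(D_0+G)$. For the last two terms of $D$, this follows from
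$|A|^2=\frac12|H|^2+|A^o|^2$, from $|\nabla A|\le c|\nabla A^o|$ and from
\eqref{EQintsimons}. For the first term, two integrations by parts show that
\[
\int|\nabla^2S|^2\le c\int\big(|\Delta S|^2+|A|^2|\nabla S|^2+|[\nabla,\nabla]S|^2\big)
\]
for any normal tensor $S$. If $S=H$ or $S=A$, then
$|[\nabla,\nabla]S|\le c|A|^2|A^o|$, because $g$ is parallel. Applying the
inequality to both, and using $|\Delta A|\le|\nabla^2H|+c|A|^2|A^o|$, proves the
claim. Now \eqref{EQG} and \eqref{EQdE} give $E'\le-(c^{-1}-cE^{1/2})D$.
\end{proof}

The next estimate replaces the blowup analysis. Myers' theorem is used here as it
is in \cite{Ham,Hui}.

\begin{lem}
\label{LMmyers}
If $E$ is smaller than a constant depending only on $N$, then
$\vn A_\infty^4\le c(D+\mu^{-2})$ and
$\operatorname{diam}(M,g)\le c\mu\vn A_\infty$.
\end{lem}

\begin{proof}
Rescale so that $\vn A_\infty=1=|A|(p)$ for some $p\in M$. The tangent plane then
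turns at a bounded rate. So, for a fixed $r_0>0$, each point has a neighbourhood
which is a graph of slope at most one over the disc of radius $r_0$ in its
tangent plane (see \cite{Langer,Breuning}). This neighbourhood contains the
geodesic ball of radius $r_0$. In particular the geodesic balls of radius $r_0$
have area at least $1/c$, which gives the diameter bound.

It remains to find a $\delta=\delta(N)>0$ such that $D\le\delta$ implies
$\mu\le12\pi$. Integration by parts gives
$\int|\nabla A|^4\le c\int|\nabla A|^2|\nabla^2A|$, so
$\vn{\nabla A}_4\le c\delta^{1/4}$. By Morrey's inequality on the discs, $|A|$ and
$|A^o|$ oscillate by at most $c\delta^{1/4}$ on each graph. Hence
$|A^o|\le c(E^{1/2}+\delta^{1/4})$ everywhere, and $|A|\ge1-c\delta^{1/4}$ on the
geodesic ball of radius $6$ about $p$. For small $E$ and $\delta$ we conclude that
$K\ge\frac13$ on this ball. By the second variation formula, a geodesic along
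which $K\ge\frac13$ does not minimise beyond length $\pi\sqrt3<6$. The ball is
therefore all of $M$, and the Gauss--Bonnet theorem gives $\mu\le12\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TMglobal}]
By Theorem \ref{TMfinite}, $T<\infty$. For small $\ve_2$, Lemma \ref{LMmono} shows
that $E$ is non-increasing and that $\int_0^TD\,dt<\infty$. In particular Lemma
\ref{LMmyers} applies at all times. Put $\tau=T-t$ and $R=(\mu/4\pi)^{1/2}$.
Constants $C$, $C_i$ may depend on the solution.

\emph{Step 1: curvature bounds.}
Apply Proposition \ref{PRenergy} with $\vp\equiv1$ to the flow rescaled to have
unit area at time $t$. Scaling back and using Lemma \ref{LMmyers}, we get
\[
\frac d{dt}\int e_k+\int e_{k+2}\le c\big(D+\mu^{-2}\big)\int e_k\,.
\]
Let $Z=\mu^k\int e_k$. H\"older's inequality gives
$Z^{(k+3)/(k+1)}\le c\mu^{k+2}\int e_{k+2}$. Since $\mu$ decreases,
\[
Z'\le cDZ+\mu^{-2}\big(cZ-c^{-1}Z^{(k+3)/(k+1)}\big)\,.
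\]
So $Z'\le cDZ$ whenever $Z$ exceeds a fixed constant, and $Z$ is bounded because
$D$ is integrable. As $k$ is arbitrary, \eqref{EQsup} gives
\begin{equation}
\label{EQtypeI}
|\nabla^iA|\le C_iR^{-i-1}\qquad\text{for all }i\ge0\,.
\end{equation}
By Lemma \ref{LMcont} and the maximality of $T$, it follows that $\mu\to0$. We have
$(\mu^2)'\ge-C$ by \eqref{EQtypeI}, and $(\mu^2)'\le-1/c$ by the proof of Theorem
\ref{TMfinite}. Hence $\tau/C\le R^4\le C\tau$. Also
$\operatorname{diam}(M,g)\le CR$ by Lemma \ref{LMmyers}, and
$|\partial_tf|\le C\tau^{-3/4}$ is integrable. Therefore $f$ converges uniformly
to a point $x_\infty$.

\emph{Step 2: decay.}
Lemma \ref{LMmono} now gives $E'\le-\alpha E/\tau$ for some $\alpha>0$, so
$E\le C\tau^\alpha$. The immersion $\hat f=f/R$ has area $4\pi$, and all
derivatives of its curvature are bounded. For $\hat f$ we thus have
$\vn{\nabla^iA^o}_2^2\le c\vn{A^o}_2\vn{\nabla^{2i}A^o}_2\le C_i\tau^{\alpha/2}$,
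and Lemma \ref{LMsup} converts this into pointwise decay. In terms of $f$, with
$\beta=\alpha/8$,
\[
|A^o|\le C\tau^\beta R^{-1}\,,\qquad
|\nabla^iA|\le C_i\tau^\beta R^{-i-1}\quad\text{for }i\ge1\,.
\]
The mean value of $\frac12\IP FH$ over $M$ is $R'/R$. Using the diameter bound
and $\IP FA=\frac12\IP FHg+\IP F{A^o}$, we deduce that
\begin{equation}
\label{EQdecay}
|\nabla F|\le C\tau^{\beta-1}\,,\qquad
R^i\,\big|\nabla^i\big(\IP FA-(R'/R)g\big)\big|\le C_i\tau^{\beta-1}
\quad\text{for }i\ge0\,.
\end{equation}

\emph{Step 3: convergence.}
Since $\partial_t\partial_if=-\nabla_iF+\IP F{A_i^j}\partial_jf$, the bounds
\eqref{EQdecay} give $|\partial_td\hat f(X)|\le C\tau^{\beta-1}|d\hat f(X)|$ for
each tangent vector $X$. So $d\hat f$ converges uniformly. The metric
$\hat g=g/R^2$ satisfies $\partial_t\hat g=2R^{-2}(\IP FA-(R'/R)g)$, so by
\eqref{EQtypeI} and \eqref{EQdecay}, Lemma \ref{LMcont} applies to $\hat f$. Hence,
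after translations, $\hat f$ converges smoothly to an immersion $f_\infty$ with
$A^o=0$ and area $4\pi$. A closed, connected, totally umbilic surface is a
covering of a round two-sphere, and so is embedded. Translating once more, we may
assume that $f_\infty$ is an embedding onto a unit sphere centred at the origin.

On this sphere $H=-2f_\infty$ and $F=4f_\infty$. Thus $R^3F\to4f_\infty$
uniformly, $R^3R'\to-4$, and $R^4/\tau\to16$. It follows that
\[
f(\cdot,t)-x_\infty=\int_t^TF\,ds=R(t)\big(f_\infty+o(1)\big)\,.
\]
So $(16\tau)^{-1/4}(f-x_\infty)\to f_\infty$ uniformly. The convergence is smooth
because $d\hat f$ converges smoothly.
\end{proof}

\end{document}
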